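\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\lo}{\underline{\mu}}
\newcommand{\up}{\overline{\mu}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Hidden Drivers in Hawkes Networks: Identification and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hawkes process with $n$ actors is observed on $[0,T]$. Its baseline intensities are unobserved, may be dependent across actors, and may change as fast as events occur. We ask how well the influence network can be estimated in the maximum norm. Let $\tau=T/\log n$. For arbitrary bounded predictable baselines and unknown kernels, the network is still identified, and the minimax rate is $\log\log\tau/\log\tau$. For exogenous baselines of smoothness $\beta>1/2$ and kernels with known initial slope, the minimax rate is $\tau^{-(2\beta-1)/(4\beta+1)}$, and it is attained in polynomial time. There is a phase transition at $\beta=1/2$, the smoothness of a baseline with jumps: at and below this value, only logarithmic rates are possible. No sparsity or compatibility condition is used.
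\end{abstract}

\section{Introduction}

When one actor tends to become active just after another, it may be reacting to that actor, or both may be reacting to something else. \citet{FMP25} separate the two explanations in a high-dimensional Hawkes model by including the outside cause, the \emph{common driver}, as an observed covariate with a parametric effect. They describe this as a first step towards handling confounders. In many applications, however, the driver is not recorded. Examples are the news that reaches the users of a platform, the shared input of a group of neurons, and the information that arrives in a market. This paper studies what can be learned about the network in that case.

{\em The model:} Let $N=(N_1,\dots,N_n)$, $n\ge2$, be a multivariate counting process on $[0,T]$ with no events before time $0$. Its intensities with respect to a filtration $(\mathcal F_t)$ are
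\begin{equation}\label{eq:model}
\lambda_i(t)=\mu_i(t)+\sum_{j=1}^nC_{ij}\int_0^{t-}g_{ij}(t-r)\,dN_j(r).
\end{equation}
The kernels are normalized by $g_{ij}(0)=1$, so $C_{ij}\ge0$ is the jump in the intensity of $i$ caused by an event of $j$. The \emph{drivers} $\mu_i$ are bounded predictable processes. Only $N$ is observed. We call the drivers \emph{exogenous} if their paths are $\mathcal F_0$-measurable, so that they do not react to the events. All rates depend on $n$ and $T$ only through
\[
\tau:=T/\log n .
\]

{\em Contributions:} The table shows the optimal error for $C$ in the maximum norm. It also shows the time needed to find all directed edges when every non-zero weight is at least $w$.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Drivers & Optimal error & Observation time\\ \hline
arbitrary & $\asymp\log\log\tau/\log\tau$ & $\exp\{\Theta(w^{-1}\log w^{-1})\}\log n$\\
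exogenous, smoothness $\beta\le1/2$ & $\gtrsim(\log\tau)^{-6}$ & $\ge\exp(w^{-1/6})\log n$\\
exogenous, smoothness $\beta>1/2$ & $\asymp\tau^{-(2\beta-1)/(4\beta+1)}$ & $\asymp w^{-(4\beta+1)/(2\beta-1)}\log n$\\ \hline
\end{tabular}
\end{center}
\begin{itemize}
\item Bounded hidden confounding does not destroy identification (Theorem~\ref{thm:arb}). For fixed $w$, a time of order $\log n$ suffices. This holds for unknown kernels, and for drivers that are chosen by an adversary who watches the process.
\item Polynomial rates are possible under exogenous drivers if and only if $\beta>1/2$ (Theorems~\ref{thm:smooth} and~\ref{thm:lower}). In that range we find the rate up to constants and give an explicit estimator. The estimator needs the initial slope of the kernels and a bound on the column sums of $C$.
\item The lower bounds hold for all procedures, and for every fixed, known kernel with mild regularity. Their main ingredient is that exogenous noise can imitate the whole law of a weakly self-exciting process (Proposition~\ref{prop:mask}).
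\end{itemize}

{\em Discussion of the model:} The drivers may vary on the scale of the gaps between events. They can therefore not be estimated consistently and subtracted, and we need features of $N$ that they cannot produce. We use two.

The first is the response to a burst. After $\ell$ events of $j$ in quick succession, $\lambda_i$ has risen by about $\ell C_{ij}$. For large $\ell$ this exceeds anything a bounded driver can do. Such bursts are rare, which explains the logarithmic rate.

The second is the singularity of the cross-correlograms at lag zero. Their jump reveals only the difference between the influence of $j$ on $i$ and that of $i$ on $j$. Self-excitation and balanced mutual excitation leave just a kink, which is mixed with the kinks caused by indirect paths. We separate these effects by solving a matrix Riccati equation. A driver of smoothness $\beta$ adds a function of smoothness $2\beta$ to the correlograms, so it can imitate a kink when $\beta\le1/2$.

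{\em Discussion of related literature.} Lasso methods for Hawkes networks were developed by \citet{HRR15} and \citet{BBGM20}. With observed drivers, \citet{FMP25} obtain the rate $T^{-1/2}$, up to logarithmic and sparsity factors, under compatibility conditions. \citet{CZG22} approximate time-varying baselines by splines, and \citet{WS21} adjust for unobserved nodes. For constant baselines, a known exponential kernel and sparse weak interactions, \citet{LBB26} show that a time of order $\log n$ is necessary and sufficient.

The closest work is \citet{MS26}. They recover the undirected graph of a network of bounded degree from $T=\log^{100}n$. They assume deterministic baselines with bounded logarithmic derivative, and that $C_{ii}$ is separated from $C_{ij}$. They name the removal of their smoothness assumption as an open direction. Their statistic for pairs of events is a version of our $\widehat J_0$, and they pointed out its cancellation under mutual excitation. Theorem~\ref{thm:arb} gives directions and weights in time $O(\log n)$, without smoothness of the baselines and without the separation condition. Their model allows time-varying kernels and unobserved actors, which ours does not.

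The bias caused by a fluctuating background is well known in neuroscience \citep{AHHG12,CLS23} and in finance \citep{FS15}. The idea of exploiting fine time scales comes from the neuroscience literature. We know of no earlier minimax rates for the problem. Our use of bursts resembles identification at infinity in econometrics \citep{C86}, and the denominator $4\beta+1$ is familiar from quadratic functionals \citep{BR88}. Other borrowed tools are credited where they are used.

Section~\ref{sec:est} defines the estimators, Section~\ref{sec:res} states the results, and Section~\ref{sec:con} lists open questions. The proofs are in the appendix.

For a matrix, $\|A\|_\infty=\max_{ij}|A_{ij}|$, and inequalities and positive parts are entrywise. We write $G_{ij}=C_{ij}g_{ij}$, $dM_i=dN_i-\lambda_i\,dt$ and $\Delta_yf=f(\cdot+y)-f$. The positive constants $K$ (large), $\kappa$ (small) and $\tau_0$ may change from line to line. They depend only on the constants in the assumptions and, in lower bounds, on the fixed kernel.

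\section{Estimation}\label{sec:est}

\textbf{Estimation Task:} \emph{Estimate $C$ in \eqref{eq:model} from $N$ alone, uniformly over the drivers and the kernels.}

Fix $0<\lo<\up$, $\rho\in(0,1)$ and $B\ge1$. Let $\mathcal G$ be the set of continuously differentiable functions $g:[0,\infty)\to[0,B]$ with
\[
g(0)=1,\qquad |g'|\le B,\qquad \int_0^\infty\{(1+t)g(t)+|g'(t)|\}\,dt\le B .
\]

\subsection{Arbitrary Drivers}\label{sec:est1}
We use a minimum distance estimator in the spirit of \citet{Y85}. Let $\zeta=\tau^{-1/10}$ and $s_0=\lceil\zeta^{-4}\rceil$. Let $\mathcal G_\zeta\subset\mathcal G$ be a smallest $\zeta$-net of $\mathcal G$ in $L^1$. A \emph{candidate} for a row of $G$ is a vector of functions
\[
b=(b_1,\dots,b_n)=\frac B{s_0}\sum_{r=1}^{s}g_r\,\mathbf e_{l_r},\qquad 0\le s\le s_0,\quad g_r\in\mathcal G_\zeta,\quad l_r\in\{1,\dots,n\},
\]
where $\mathbf e_l$ is the $l$-th unit vector. For candidates $b,b'$ put
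\[
y_b(t)=\sum_l\int_0^{t-}b_l(t-r)\,dN_l(r),\qquad
Z_{b,b'}=\operatorname{sign}(y_b-y_{b'})\,\Ind\{|y_b-y_{b'}|\ge3\up\}.
\]
Thus two candidates are compared only at times when their difference is too large to be explained by a driver. Let $b^{(i)}$ minimize
\[
\CR_i(b)=\max_{b'}\Big\{\int_0^TZ_{b,b'}\,(y_b\,dt-dN_i)-\up\int_0^T|Z_{b,b'}|\,dt\Big\},
\]
and set $\check C_{ij}=b^{(i)}_j(0)$. This estimator shows what is statistically possible. It is not computationally efficient.

\subsection{Smooth Exogenous Drivers}\label{sec:est2}
Let $\beta$ be the smoothness of the drivers and $-\gamma$ the initial slope of the kernels; see (B1) and (B2) below. Put $k=\lfloor\beta\rfloor+1$ and $h=\tau^{-1/(4\beta+1)}$. For $q=0,1$, let $W_q$ vanish outside $[-1,1]$, be a polynomial of degree less than $2k$ on each of $[-1,0)$ and $[0,1]$, and satisfy
\begin{equation}\label{eq:W}
\int_0^1W_q(x)x^l\,dx=-\int_{-1}^0W_q(x)x^l\,dx=\Ind\{l=q\},\qquad 0\le l<2k .
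\end{equation}
Let $Y_{ij}$ count the observed events that belong to $i$ or to $j$. The estimator has three stages and two tuning constants $K_1,K_2$.
\begin{enumerate}
\item Estimate the mean rates by $\widehat D=\diag(\max\{N_i[0,T]/T,\lo\})$. Estimate the jumps ($q=0$) and kinks ($q=1$) of the correlograms by
\[
\widehat J_{q,ij}=\frac1{Th^{q+1}}\sum_{t\in N_i}\ \sum_{s\in N_j,\,s\ne t}W_q\Big(\frac{t-s}h\Big)\Ind\{Y_{ij}[t-h,t+h]\le2k+1\}.
\]
\item Soft-threshold the entries of $\widehat J_0$ at level $K_1h^{2\beta}$ to obtain $\widetilde J_0$. Put
\[
\widehat A=\widehat D^{-1}\widetilde J_0\widehat D^{-1},\qquad
\widehat V=\gamma\widehat A+\widehat A\widehat D\widehat A-\widehat D^{-1}\widehat J_1\widehat D^{-1}.
\]
\item Start from $X_0=0$ and iterate
\[
X_{l+1}=\Big(\frac{\widehat V+X_l^\top\widehat DX_l}{2\gamma}-K_2h^{2\beta-1}\Big)_+ ,
\]
where the scalar is subtracted from every entry. Return $\widehat C=\widehat DX_{l^*}$ with $l^*=\lceil\log\tau/\log(1/\rho)\rceil$.
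\end{enumerate}
The last stage solves the Riccati equation \eqref{eq:riccati}. It is a thresholded version of the monotone iterations used for such equations in numerical linear algebra \citep{GL00}.

\section{Results}\label{sec:res}

The following two assumptions are in force throughout.

\textbf{Assumption (A1)} \emph{All $g_{ij}$ belong to $\mathcal G$. For every $i$, $\sum_jC_{ij}\le B$ and $\sum_jC_{ij}\int_0^\infty g_{ij}\le\rho$.}

\textbf{Assumption (A2)} \emph{The drivers are predictable and take values in $[\lo,\up]$.}

Assumption (A1) is the usual row-wise stability condition. It allows dense networks and hubs. Some restriction like the upper bound in (A2) is needed, since otherwise one could always take $\mu=\lambda$ and $C=0$.

For the lower bounds, fix any $g\in\mathcal G$ whose derivative has bounded variation. An example is $g(t)=e^{-\gamma t}$, with $B$ large enough. A network is \emph{paired with weight $w$} if all its kernels equal $g$, and $C$ is block diagonal with blocks of size at most two and entries in $\{0,w\}$. We call $w$ \emph{undetectable} under a class of drivers if every estimator of the set $\{(i,j):i\ne j,\ C_{ij}>0\}$ is wrong with probability at least $1/5$, for some paired network with weight $w$ and some drivers in the class. In that case every estimator of $C$ has, in the worst case, an error of at least $w/2$ with probability at least $1/5$.

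\subsection{Arbitrary Drivers}\label{sec:r1}

\begin{theorem}\label{thm:arb}
Let $\tau\ge\tau_0$.
\begin{enumerate}
\item[(i)] Under (A1) and (A2), with probability at least $1-n^{-3}$,
\[
\|\check C-C\|_\infty\le K\,\frac{\log\log\tau}{\log\tau}.
\]
\item[(ii)] Every weight $0<w\le\kappa\log\log\tau/\log\tau$ is undetectable under (A2).
\end{enumerate}
\end{theorem}

In particular, $C$ is estimated consistently as soon as $T/\log n\to\infty$, whatever the drivers are.

\subsection{Smooth Exogenous Drivers}\label{sec:r2}
Let $\beta,L,\gamma>0$ and $k=\lfloor\beta\rfloor+1$.

\textbf{Assumption (B1)} \emph{The drivers are exogenous. Almost surely, for all $i$ and all $y\in(0,1]$,}
\[
\frac1T\int_0^{T-ky}|\Delta_y^k\mu_i(t)|^2\,dt\le L^2y^{2\beta}.
\]

\textbf{Assumption (B2)} \emph{The kernels have $2k$ continuous derivatives bounded by $B$, and $g_{ij}'(0)=-\gamma$. For every $j$, $\sum_iC_{ij}\le\rho\gamma$.}

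\begin{theorem}\label{thm:smooth}
Let $\beta>1/2$ and $\tau\ge\tau_0$. There are constants $K_1,K_2$ such that under (A1), (A2), (B1) and (B2), with probability at least $1-n^{-3}$,
\[
\|\widehat C-C\|_\infty\le K\tau^{-\frac{2\beta-1}{4\beta+1}}\qquad\text{and}\qquad \widehat C_{ij}=0\ \text{ whenever }C_{ij}=0 .
\]
\end{theorem}

There are no false edges, so a row with $s$ non-zero entries has $\ell_1$-error at most $s$ times this bound.

{\bf Discussion of Assumptions (B1) and (B2).} Smoothness in (B1) is measured on the time scale of the events, without rescaling by $T$. It places no restriction on the dependence between the drivers. Lipschitz drivers have $\beta=1$. Drivers with jumps and total variation $O(T)$ have $\beta=1/2$; the covariate simulated by \citet{FMP25} is of this kind. Under (B2) the kernels are unknown and may differ between edges, but their initial slope is common and known. For $g_{ij}(t)=e^{-\gamma t}$, the column condition says that an event has on average at most $\rho$ children.

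\subsection{Lower Bounds and the Phase Transition}\label{sec:r3}

\begin{theorem}\label{thm:lower}
Let $\tau\ge\tau_0$. Under (A2) and (B1), a weight $w>0$ is undetectable if
\[
w\le\begin{cases}\kappa\,\tau^{-(2\beta-1)/(4\beta+1)},&\beta>1/2,\\ (\log\tau)^{-6},&\beta\le1/2.\end{cases}
\]
\end{theorem}

Paired networks with small weight satisfy (B2) when $g$ does. Hence the rate in Theorem~\ref{thm:smooth} is optimal. The hard case is a pair of actors who excite themselves and each other equally. This is a configuration that \citet{MS26} exclude.

Theorem~\ref{thm:lower} rests on a statement about a single process. Put $\mu_0=\lo+\up$. Let $P^S_{c,\xi}$ be the law on $[0,S]$ of the univariate Hawkes process with kernel $cg$ and exogenous random baseline $\mu_0+\xi$, averaged over $\xi$. For $c=0$ this is a Cox process. Write $\|\xi\|^2_{H^\beta}=\int(1+\omega^2)^\beta|\hat\xi(\omega)|^2d\omega$, where $\hat\xi$ is the Fourier transform.

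\begin{proposition}\label{prop:mask}
For every $\delta>0$ there are $\kappa_\delta,S_\delta>0$ with the following property. Let $S\ge S_\delta$. Let $0<c\le\kappa_\delta S^{-(2\beta-1)/(4\beta+1)}$ if $\beta>1/2$, and $0<c\le3(\log S)^{-6}$ if $\beta\le1/2$. Then there are random functions $\xi_0,\xi_1:\IR\to[0,\infty)$ with $\sup_{[0,S]}\xi_e\le\delta$ and $\|\xi_e\|_{H^\beta}^2\le\delta S$ for $e=0,1$, such that
\[
\dTV\big(P^S_{0,\xi_0},P^S_{c,\xi_1}\big)\le\delta .
\]
\end{proposition}

Thresholding the estimators at $w/2$ and inverting the rates gives the observation times.

\begin{corollary}
Let $w$ be small enough and $\tau\ge\tau_0$. Consider networks whose non-zero weights are at least $w$. Say that recovery is possible if some estimator finds the directed graph with probability at least $1-n^{-3}$ in every admissible model.
\begin{enumerate}
\item[(a)] Under (A1) and (A2), recovery is possible if $\log\tau\ge Kw^{-1}\log w^{-1}$, and $w$ is undetectable if $\log\tau\le\kappa w^{-1}\log w^{-1}$.
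\item[(b)] If (B1) with $\beta\le1/2$ is added, $w$ is still undetectable for $\log\tau\le w^{-1/6}$.
\item[(c)] If (B1) with $\beta>1/2$ and (B2) are added, recovery is possible if $\tau\ge Kw^{-(4\beta+1)/(2\beta-1)}$, and $w$ is undetectable if $\tau\le\kappa w^{-(4\beta+1)/(2\beta-1)}$.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:con}
Hidden bounded drivers leave the network identified, and they do not change the logarithmic dependence of the observation time on $n$. They change the dependence on the weakest edge. For exogenous drivers smoother than $1/2$ this dependence is polynomial. For drivers with jumps it is exponential in a power of $1/w$, so that in the worst case there is no practical substitute for measuring them.

Three questions remain open here. For exogenous drivers with $\beta\le1/2$, the rate lies between $(\log\tau)^{-6}$ and $\log\log\tau/\log\tau$, and we have not determined the power of the logarithm. We do not know whether the rate of Theorem~\ref{thm:smooth} survives when $\gamma$ is unknown. Finally, we have no efficient algorithm that attains the rate of Theorem~\ref{thm:arb}.

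\appendix

\section{Useful results about Hawkes processes}\label{app:A}
In this section the drivers are deterministic and are set to zero outside $[0,T]$. We use the cluster representation of \citet{HO74}. Ancestors of type $l$ arrive at rate $\mu_l$, and an event of type $l$ at time $s$ has children of type $r$ at rate $G_{rl}(\cdot-s)$.

Fix two actors $i,j$, possibly equal, and keep only their events. The families then form a Poisson process of finite configurations $\chi$, whose intensity measure we call $Q$. Let $|\chi|$ be the number of events of $\chi$, and $\chi(I)$ the number in an interval $I$. Let $Y=Y_{ij}$ be the superposition of the families on $[0,T]$, with the types as labels.

\begin{lemma}\label{lem:cluster}
There is a constant $\vartheta>0$ such that, for every bounded interval $I$ and every $r\ge1$,
\begin{gather}
\int(e^{\vartheta|\chi|}-1)\,Q(d\chi)\le KT,\label{eq:glob}\\
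\int e^{\vartheta|\chi|}\binom{\chi(I)}r Q(d\chi)+\IE\binom{Y(I)}r\le K\Big(\frac{|I|}\vartheta\Big)^r.\label{eq:loc}
\end{gather}
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ with $e^{2\epsilon}\rho<1$, and let $\iota_l=\Ind\{l\in\{i,j\}\}$. Let $z_l$ be the mean of $e^{\vartheta|\chi|}$ for a family with an ancestor of type $l$. Counting one more generation at a time shows that $z$ is the increasing limit of the iteration
\[
\log z_l\leftarrow\vartheta\iota_l+\sum_r(z_r-1)\int G_{rl},
\]
started at $z=1$. If $\sum_l\log z_l\le\epsilon$, then after one step this sum is at most $2\vartheta+\rho e^\epsilon\epsilon$. This is at most $\epsilon$ for small $\vartheta$. Hence $z_l\le e^\epsilon$ and $\sum_l(z_l-1)\le\epsilon e^\epsilon$. The left side of \eqref{eq:glob} equals $\sum_l(z_l-1)\int\mu_l$, so \eqref{eq:glob} follows.

Next let $z_l(1+u_l(s))$ be the mean of $e^{\vartheta|\chi|}(1+\vartheta/|I|)^{\chi(I)}$ for an ancestor of type $l$ at time $s$. With $f_l=\iota_l\vartheta|I|^{-1}\Ind_I$, the function $u$ is the increasing limit of
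\[
u_l\leftarrow(1+f_l)e^{v_l}-1,\qquad v_l(s)=\sum_rz_r\int_s^\infty G_{rl}(t-s)u_r(t)\,dt,
\]
started at $u=0$. Write $\|u\|=\sum_l\int_\IR u_l$. Then $v_l\le e^\epsilon B^2\|u\|$ and $\|v\|\le e^\epsilon\rho\|u\|$. Also $(1+f)e^v-1\le e^v(f+v)$. If $\|u\|\le\epsilon':=\epsilon e^{-\epsilon}B^{-2}$, the next iterate therefore has norm at most $e^\epsilon(2\vartheta+e^\epsilon\rho\epsilon')$. This is at most $\epsilon'$ for small $\vartheta$. We obtain
\[
\int e^{\vartheta|\chi|}\{(1+\vartheta/|I|)^{\chi(I)}-1\}\,Q(d\chi)=\sum_lz_l\int\mu_lu_l\le K,
\]
and hence $\IE(1+\vartheta/|I|)^{Y(I)}\le e^K$. Expanding the powers gives \eqref{eq:loc}.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $T\ge1$. Let $F=F(Y)$ change by at most a constant $K_0$ when one event is added. Put $v=1$. If, in addition, $F$ does not change when the added event has no other event within distance $h\le1$, one may put $v=h$. Then, with $K$ depending on $K_0$,
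\[
\IP(|F-\IE F|\ge xvT)\le2\exp\{-vT\min(x,x^2)/K\},\qquad x>0 .
\]
\end{lemma}
\begin{proof}
Let $\nabla_\chi F$ be the change in $F$ when the family $\chi$ is added. The modified logarithmic Sobolev inequality for Poisson processes \citep{W00} states that
\[
\Ent(e^{\theta F})\le\IE\Big[e^{\theta F}\int\psi(\theta\nabla_\chi F)\,Q(d\chi)\Big],\qquad\psi(x)=xe^x-e^x+1\le x^2e^{|x|}.
\]
We take $|\theta|\le\vartheta/(2K_0)$. All expectations are then finite, because $\log\IE e^{\vartheta Y[0,T]}\le KT$ by \eqref{eq:glob}.

We claim that the inner integral is at most $K\theta^2v(Y[0,T]+T)$. For $v=1$ this follows from $|\nabla_\chi F|\le K_0|\chi|$ and \eqref{eq:glob}. For $v=h$, take $O(T/h)$ intervals $I$ of length $2h$ such that any two points of $[0,T]$ at distance at most $h$ lie in a common one. Then
\[
|\nabla_\chi F|\le K_0\sum_{t\in Y}\chi[t-h,t+h]+2K_0\sum_I\binom{\chi(I)}2 .
\]
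Moreover $\psi(\theta\nabla_\chi F)\le K\theta^2|\nabla_\chi F|e^{\vartheta|\chi|}$. The claim now follows from \eqref{eq:loc} with $r=1,2$.

The variational formula for entropy gives
\[
\IE\big[\vartheta Y[0,T]e^{\theta F}\big]\le\Ent(e^{\theta F})+KT\,\IE e^{\theta F}.
\]
For $|\theta|\le\kappa$ the entropy term can be absorbed, and we get $\Ent(e^{\theta F})\le K\theta^2vT\,\IE e^{\theta F}$. Herbst's argument yields $\log\IE e^{\theta(F-\IE F)}\le K\theta^2vT$ for these $\theta$. Chernoff's bound completes the proof.
\end{proof}

\section{Proofs of Section \ref{sec:r1}}

\begin{proof}[Proof of Theorem \ref{thm:arb}(i)]
We replace $\mu_i$ by its predictable projection on the filtration generated by $N$. This leaves the form of \eqref{eq:model} unchanged. So we may assume that $(\mathcal F_t)$ is that filtration, and that $\mu_i(t)$ is a function of $t$ and the earlier events, with values in $[\lo,\up]$ for every history. Put
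\[
x_{il}(t)=\int_0^{t-}g_{il}(t-r)\,dN_l(r),\qquad y_i^*=\sum_lC_{il}x_{il}=\lambda_i-\mu_i .
\]
Functions in $\mathcal G$ are Lipschitz and have mass at most $\zeta/4$ beyond $4B/\zeta$. Hence $\log|\mathcal G_\zeta|\le K\zeta^{-3}$, and the logarithm of the number of candidates is at most $K\zeta^{-7}\log n$. On the other hand $\zeta^2T=\zeta^{-8}\log n$. Below we discard four families of events. Each is indexed by at most two actors and two candidates, and each event has probability at most $2e^{-\kappa\zeta^2T}$. For $\tau\ge\tau_0$ the total probability discarded is at most $n^{-3}$.

\emph{Step 1: Bounds on the noise.} We may assume that, for all $i,l,b,b'$,
\begin{equation}\label{eq:good}
N_l[0,T]\le KT,\qquad\int_0^T(x_{il}-\zeta^{-1})_+\,dt\le K\zeta T,\qquad\Big|\int_0^TZ_{b,b'}\,dM_i\Big|\le\zeta T .
\end{equation}
The first two quantities increase when events are added. By thinning \citep{BM96}, $N$ is dominated by the Hawkes process with constant drivers $\up$, so it suffices to bound them for that process. There $\IE x_{il}(t)^2\le K$, by \eqref{eq:loc} and $\sum_{r\ge0}\sup_{[r,r+1]}g_{il}\le B$. The two means are thus at most $KT$ and $K\zeta T$, and Lemma~\ref{lem:conc} with $v=1$ gives the first two bounds.

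The first bound implies $\int_0^T\lambda_i\le KT$. The third then follows from Bernstein's inequality for martingales \citep{vdG95}: for predictable $Z$ with $|Z|\le1$,
\[
\IP\Big(\Big|\int_0^TZ\,dM_i\Big|\ge a,\ \int_0^T\lambda_i\le v\Big)\le2e^{-a^2/(2a+2v)}.
\]

\emph{Step 2: One candidate is nearly correct.} We use Maurey's sampling argument \citep{P81} with the data held fixed. Make $s_0$ independent draws, each giving the index $l$ with probability $C_{il}/B$ and nothing otherwise. The sum of $(B/s_0)x_{il}$ over the drawn indices has mean $y_i^*$. Split each $x_{il}$ at the level $\zeta^{-1}$ and use \eqref{eq:good}. The expected $L^1[0,T]$ distance of the sum from $y_i^*$ is then at most $BT\zeta^{-1}s_0^{-1/2}+K\zeta T$. Replacing each drawn $g_{il}$ by a nearest element of $\mathcal G_\zeta$ adds at most $K\zeta T$. So there is a data-dependent candidate $b^\circ$ with
\begin{equation}\label{eq:approx}
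\int_0^T|y_{b^\circ}-y_i^*|\,dt\le K\zeta T .
\end{equation}

\emph{Step 3: Bursts expose every wrong candidate.} Let $w=K'\log\log\tau/\log\tau$, with $K'$ chosen below. Call $b$ \emph{wrong} for actor $i$ if $|b_j(0)-C_{ij}|>w$ for some $j$. Fix such $i,b,j$, and put $\varphi_l=b_l-G_{il}$. Then $\sum_l\sup|\varphi_l|\le2B^2$ and $|\varphi_j'|\le2B^2$. We treat the case $\varphi_j(0)>w$; the other sign is symmetric. Let
\[
\ell=\lceil20\up/w\rceil,\qquad\delta=\kappa_1w,\qquad p=\frac1{2e}\frac{(\lo\delta)^\ell}{\ell!},
\]
where $\kappa_1$ is a small constant that does not depend on $K'$. Then $\varphi_j\ge w/2$ on $[0,2\delta]$. Also $\log(1/p)\le Kw^{-1}\log w^{-1}$, so $p\ge\zeta^{1/2}$ if $K'$ is large. We show that, outside a discarded event,
\begin{equation}\label{eq:small}
\operatorname{Leb}\{t\le T:|y_b(t)-y_i^*(t)|\ge4\up\}\ge pT/32 .
\end{equation}

Divide the time axis into $n_c=\lfloor T/(2\delta)\rfloor$ cells $I=(t_0,t_0+2\delta]$. For a cell, define
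\[
\Sigma=\int_I\lambda_j\,dt+\up^{-1}\sum_{l\ne j}\sup|\varphi_l|\,N_l(I),\qquad
\pi_l=\int_I\Big(\up+\sum_r\int_0^{t_0}G_{lr}(t-s)\,dN_r(s)\Big)dt .
\]
For $q\in\{0,\ell\}$ let $E_q$ be the event that $j$ has exactly $q$ events in the first half of $I$, has none in the second half, and $\Sigma\le1$.

Given $\mathcal F_{t_0}$, the events in $I$ have the density $\prod_l\{e^{-\int_I\lambda_l}\prod_{t\in N_l\cap I}\lambda_l(t)\}$; see \citet[Chapter 7]{DV03}. Fix the event times $\mathbf s=(s_1<\dots<s_q)$ of $j$. The factors with $l\ne j$ then form the density of the non-explosive process in which these events are imposed on $j$. Write $\IE_{\mathbf s}$ for its expectation. Since $\lambda_j\ge\lo$,
\begin{equation}\label{eq:force}
\IP(E_q\mid\mathcal F_{t_0})\ge e^{-1}\lo^{\,q}\int_{t_0<s_1<\dots<s_q\le t_0+\delta}\IE_{\mathbf s}\Ind\{\Sigma\le1\}\,d\mathbf s .
\end{equation}
The finite vector $a=(\IE_{\mathbf s}\int_I\lambda_l)_l$ satisfies $a\le\pi+2\delta B\,Ca+2\delta B^2\ell$ entrywise. For small $\kappa_1$, the matrix $(\mathrm{Id}-2\delta BC)^{-1}$ is non-negative with row sums at most $2$. Hence
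\[
\IE_{\mathbf s}\Sigma\le\omega^\top\pi+K\delta\ell\le\omega^\top\pi+1/4,
\]
where $\omega\ge0$ is a deterministic vector with $\sum_l\omega_l\le K$ that is the same for all cells.

Call the cell \emph{quiet} if $\omega^\top\pi\le1/4$. This is known at time $t_0$. In a quiet cell, \eqref{eq:force} and Markov's inequality show that $E_0$ and $E_\ell$ each have conditional probability at least $p$. By \eqref{eq:good}, the sum of $\omega^\top\pi$ over all cells is at most $KT$. For small $\kappa_1$, at least half of the cells are therefore quiet.

Let $y^0(t)$ be the part of $y_b(t)-y_i^*(t)$ that is due to events up to $t_0$. Let $t$ lie in the second half of $I$.
\begin{itemize}
\item If $y^0(t)\le-5\up$, then $y_b(t)-y_i^*(t)\le-4\up$ on $E_0$.
\item If $y^0(t)>-5\up$, then $y_b(t)-y_i^*(t)\ge-6\up+\ell w/2\ge4\up$ on $E_\ell$.
\end{itemize}
One of the two cases covers a set of times of measure at least $\delta/2$, and $\mathcal F_{t_0}$ determines which. So each quiet cell contributes at least $\delta/2$ to the left side of \eqref{eq:small} with conditional probability at least $p$. Compare with a binomial variable. The event that half of the cells are quiet but fewer than $pn_c/4$ contribute has probability at most $e^{-pn_c/16}$. We discard it. Since $n_c\ge T/(4\delta)$, \eqref{eq:small} follows.

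\emph{Step 4: Comparison.} The expression inside the maximum that defines $\CR_i(b)$ equals
\[
\int_0^T\{Z_{b,b'}(y_b-y_i^*-\mu_i)-\up|Z_{b,b'}|\}\,dt-\int_0^TZ_{b,b'}\,dM_i .
\]
By \eqref{eq:good} and \eqref{eq:approx}, $\CR_i(b^\circ)\le K\zeta T$. For a wrong $b$, take $b'=b^\circ$. The first integrand is then at least
\[
\up\Ind\{|y_b-y_{b^\circ}|\ge3\up\}-|y_{b^\circ}-y_i^*|\ \ge\ \up\Ind\{|y_b-y_i^*|\ge4\up\}-2|y_{b^\circ}-y_i^*| .
\]
Thus $\CR_i(b)\ge\up\zeta^{1/2}T/32-K\zeta T$, which exceeds $\CR_i(b^\circ)$ for $\tau\ge\tau_0$. No minimizer is wrong.
\end{proof}

All lower bounds use the following reduction. Put $n_0=\lfloor\log_2n\rfloor$.

\begin{lemma}\label{lem:pairs}
Consider two models for a pair of actors, both with admissible drivers. In the first, $C=0$. In the second, the entries of $C$ lie in $\{0,w\}$ and $C_{21}=w$. If the two processes can be coupled to agree on $[0,T]$ with probability at least $2^{-n_0}$, then $w$ is undetectable.
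\end{lemma}
\begin{proof}
Form $\lfloor n/2\rfloor\ge2^{n_0-1}$ independent pairs, and choose the model of each by a fair coin. A remaining actor is an isolated Poisson process. The Bayes error for one coin is at least $2^{-n_0-1}$, and the posterior factorizes over the pairs. So all coins are guessed correctly with probability at most $\exp(-2^{n_0-1}2^{-n_0-1})=e^{-1/4}<4/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arb}(ii)]
Let $N_1$ be Poisson with rate $\lo$, and put $x(t)=\int_0^{t-}g(t-r)\,dN_1(r)$. In one model, take $C=0$ and $\mu_2=\min(\lo+wx,\up)$. In the other, take $\mu_2=\lo$ and let $C_{21}=w$ be the only edge. The intensities agree if each unit interval $[r,r+1)$ contains at most $\ell=\lfloor(\up-\lo)/(2Bw)\rfloor$ events of $N_1$. A given interval violates this with probability at most $\lo^{\ell+1}/(\ell+1)!$. This is at most $\tau^{-2}$ for small $\kappa$ and large $\tau$. Since $(1-\tau^{-2})^{\lceil T\rceil}\ge2^{-n_0}$, Lemma~\ref{lem:pairs} applies.
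\end{proof}

\section{Proofs of Section \ref{sec:r2}}
We condition on the drivers, so that Appendix~\ref{app:A} applies. Note that $Th^{2\beta}\ge Th^{4\beta+1}=\log n$. Let $m_i(t)=\IE\lambda_i(t)$ on $[0,T]$ and $m_i=0$ elsewhere. Define
\begin{gather*}
D=\diag\Big(\frac1T\int m_i\Big),\qquad J_0=CD-DC^\top,\\
J_1=(C^2-\gamma C)D+D(C^2-\gamma C)^\top-CDC^\top .
\end{gather*}

\begin{lemma}\label{lem:J}
With probability at least $1-n^{-3}$, we have $\|\widehat D-D\|_\infty\le Kh^{2\beta}$ and $\|\widehat J_q-J_q\|_\infty\le Kh^{2\beta-q}$ for $q=0,1$.
\end{lemma}
\begin{proof}
\emph{The resolvent.} Let $R=\sum_{l\ge1}G^{*l}$. By (A1), the row sums of $\int R$ are at most $\rho/(1-\rho)$, and those of $\int tR(t)\,dt$ are at most $B^2/(1-\rho)^2$. Differentiating $R=G+R*G$ gives
\[
R^{(l)}=G^{(l)}+\sum_{r<l}R^{(l-1-r)}G^{(r)}(0)+R*G^{(l)} .
\]
By induction, the absolute row sums of $R^{(l)}(t)$ are at most $K$ for $l\le2k$. Also $R(0)=C$, $R'(0)=C^2-\gamma C$ and $R(\infty)=0$.

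\emph{The expected correlogram.} On $[0,T]$ we have $m=\mu+R*\mu$ and $\lambda=m+R*dM$, as in \citet{BDHM13}. In particular $\lo\le m_i\le K$ there. The martingales $M_l$ are orthogonal. Hence, for $t>s$, the density of $\IE[dN_i(t)\,dN_j(s)]$ is
\[
m_i(t)m_j(s)+R_{ij}(t-s)m_j(s)+\sum_l\int_0^sR_{il}(t-s+y)\,m_l(s-y)\,R_{jl}(y)\,dy .
\]
Fix the lag $x=t-s\in(0,1]$, integrate over $s\in[0,T-x]$, and divide by $T$. In the last two terms, each integral of $m_l$ that appears differs from $TD_{ll}$ by at most $K(1+y)$. Negative lags follow by exchanging $i$ and $j$. So for $0<|x|\le1$ the expected density of pairs at lag $x$, divided by $T$, is $U_{ij}(x)+\Gamma_{ij}(x)+O(1/T)$. Here
\[
U_{ij}(x)=\frac1T\int m_i(s+x)m_j(s)\,ds,
\]
and for $x>0$,
\[
\Gamma(x)=R(x)D+\int_0^\infty R(x+y)DR(y)^\top dy,\qquad\Gamma(-x)=\Gamma(x)^\top .
\]
On each side of zero, the entries of $\Gamma$ have $2k$ derivatives bounded by $K$. The integral is symmetric at $x=0$, so $\Gamma(0+)-\Gamma(0-)=J_0$. Moreover,
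\[
\Gamma'(0+)-\Gamma'(0-)=R'(0)D+DR'(0)^\top+\int_0^\infty(RDR^\top)'\,dy=J_1 .
\]

\emph{The effect of the drivers.} Let $0<y\le h$. Cutting a bounded function off at $0$ or $T$ adds at most $Ky$ to the squared $L^2$ norm of its $k$-th difference. Differences commute with convolution. Hence (B1) and the bound on the row sums of $\int R$ give $\|\Delta_y^km_i\|_2^2\le KTh^{2\beta}$. By the Cauchy--Schwarz inequality,
\[
|\Delta_y^{2k}U_{ij}(x)|\le T^{-1}\|\Delta_y^km_i\|_2\|\Delta_y^km_j\|_2\le Kh^{2\beta}.
\]
Whitney's theorem \citep{DL93} bounds the uniform distance of a continuous function on an interval from the polynomials of degree less than $2k$ by a constant times its largest difference of order $2k$. So $U_{ij}$ is within $Kh^{2\beta}$ of such a polynomial on $[-h,h]$. By \eqref{eq:W}, $W_q(\cdot/h)$ integrates this polynomial to zero. Now expand $\Gamma$ on each side of zero and use \eqref{eq:W} again. It follows that $\widehat J_{q,ij}$, computed without the indicator, has mean $J_{q,ij}+O(h^{2\beta-q})$.

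\emph{Truncation and fluctuation.} Let $F=Th^{q+1}\widehat J_{q,ij}$. Omitting the indicator changes $F$ by at most
\[
K\sum_IY(I)^2\Ind\{Y(I)\ge2k+2\}\le K\sum_I\binom{Y(I)}{2k+2},
\]
where the sums run over $O(T/h)$ intervals of length $3h$. By \eqref{eq:loc}, the mean of this change is at most $KTh^{2k+1}\le KTh^{2\beta+1}$.

Adding an event at time $x$ affects only those terms of the outer sum in $F$ with $|t-x|\le h$. Before and after the addition, at most $2(2k+1)$ of these terms are non-zero, and each is bounded by $K$. An event with no other event within distance $h$ changes nothing. Lemma~\ref{lem:conc} with $v=h$ therefore gives, for $K'\ge1$,
\[
\IP(|F-\IE F|\ge K'Th^{2\beta+1})\le2\exp(-K'Th^{4\beta+1}/K)=2n^{-K'/K}.
\]
The same lemma with $v=1$ treats $N_i[0,T]$. A union bound with large $K'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
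Put $X=D^{-1}C$ and $A=D^{-1}J_0D^{-1}=X-X^\top$. By the definition of $J_1$,
\begin{align*}
D^{-1}J_1D^{-1}&=-\gamma(X+X^\top)+XDX+X^\top DX^\top-XDX^\top\\
&=-\gamma(2X-A)+ADA+X^\top DX .
\end{align*}
So $X$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
2\gamma X=V+X^\top DX,\qquad V=\gamma A+ADA-D^{-1}J_1D^{-1}.
\end{equation}

We work on the event of Lemma~\ref{lem:J}, and take $K_1$ to be the constant there. Then $|\widetilde J_{0,ij}|\le|J_{0,ij}|$ and $\|\widetilde J_0-J_0\|_\infty\le Kh^{2\beta}$. By (A1) and (B2), the absolute row and column sums of $J_0$ are at most $K$. The same then holds for $A$ and $\widehat A$. It follows that $\|\widehat A\widehat D\widehat A-ADA\|_\infty\le Kh^{2\beta}$, and hence $\|\widehat V-V\|_\infty\le Kh^{2\beta-1}$.

Let $0\le X'\le X$. Then $\|X'^\top(\widehat D-D)X'\|_\infty\le Kh^{2\beta}$. We can therefore choose $K_2$ so that, with $\varepsilon=K_2h^{2\beta-1}$ and for all such $X'$,
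\[
\big\|(\widehat V+X'^\top\widehat DX')-(V+X'^\top DX')\big\|_\infty\le2\gamma\varepsilon .
\]
The column sums of $DX'\le DX=C$ are at most $\rho\gamma$. Thus, entrywise,
\[
0\le X^\top DX-X'^\top DX'=(X-X')^\top DX+X'^\top D(X-X')\le2\rho\gamma\|X-X'\|_\infty .
\]
Combine the last two displays with \eqref{eq:riccati}. If $0\le X_l\le X$, we get
\[
0\le X_{l+1}\le X,\qquad\|X-X_{l+1}\|_\infty\le\rho\|X-X_l\|_\infty+2\varepsilon .
\]
Hence $X_{l^*}$ vanishes wherever $C$ does, and $\|X-X_{l^*}\|_\infty\le K/\tau+2\varepsilon/(1-\rho)$. Multiplying by $\widehat D$ gives the theorem.
\end{proof}

\section{Proofs of Section \ref{sec:r3}}
We first imitate self-excitation by shot noise with jumps. We then smooth the shot noise, and finally join many time blocks.

\subsection{Imitating self-excitation by shot noise}
Let $\mathcal B$ be the space of right-continuous functions $a$ on $\IR$ that vanish on $(-\infty,0)$ and satisfy
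\[
\|a\|:=\int|a(t)|\,dt+\int|da|<\infty .
\]
It carries the Borel $\sigma$-field of $L^1$. Let $\mathcal B_+$ be its non-negative cone. Extended by zero, $g$ and $g'$ belong to $\mathcal B$. For a finite measure $\nu$ on $\mathcal B_+$, the \emph{shot noise} is $\Xi(t)=\sum_la_l(t-s_l)$, where $(s_l,a_l)$ are the points of a Poisson process with intensity $ds\,\nu(da)$ on $[0,S]\times\mathcal B_+$.

\begin{lemma}\label{lem:mimic}
There are constants $\Lambda_0\in(0,1]$ and $K$, depending only on $g$ and $\mu_0$, with the following property. Let $d\ge1$ be an integer, $\sigma\in(0,1/4]$ and $\eta=(2\sigma)^d$. Suppose that $\Lambda:=\sigma\log(1/\eta)\le\Lambda_0$ and $0<c\le\sigma^2/d^4$. Then there are measures $\nu_0,\nu_1$ on $\{a\in\mathcal B_+:\|a\|\le1\}$ with
\begin{equation}\label{eq:nu}
\int e^{\|a\|/\sigma}\,\nu_e(da)\le K,\qquad e=0,1,
\end{equation}
whose shot noises satisfy $\dTV(P^S_{0,\Xi_0},P^S_{c,\Xi_1})\le e^{KS\eta}-1+Kc$ for all $S\ge1$.
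\end{lemma}
\begin{proof}
For measurable $u:\IR\to[-1,0]$, write $\langle a,u\rangle=\int au$ and
\begin{equation}\label{eq:fu}
v(s)=\langle g(\cdot-s),u\rangle,\qquad v_1(s)=\langle g'(\cdot-s),u\rangle,\qquad f=(1+u)e^{-cv}-1 .
\end{equation}
In Step 5, $f$ will be the argument of a generating functional and $1+u$ the generating functional of one family.

\emph{Step 1: Representations.} For a finite signed measure $H$ on the finite point configurations in $\IR$, let $H[u]=\int\prod_{t\in\chi}(1+u(t))\,H(d\chi)$, and let $|H|$ be its total variation. A product of such functionals corresponds to the convolution of the measures under superposition. For $a\in\mathcal B_+$, the functional $e^{\langle a,u\rangle}$ has this form with $H$ a Poisson law, so $|H|=1$. The functional $\langle a,u\rangle=\int a(1+u)-\int a$ has this form with $|H|\le2\|a\|$.

For a signed measure $\pi$ on $\mathcal B_+$ put $\mathcal L\pi(u)=\int e^{\langle a,u\rangle}\pi(da)$. A \emph{representation} of a functional $F$ is an identity $F(u)=\mathcal L\pi(u)+H[u]$ that holds for all $u$. Its \emph{cost} is
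\[
\int e^{\|a\|/\sigma}\,|\pi|(da)+|H|/\eta .
\]
The cost bounds $|F(u)|$. Representations can be added, integrated over a parameter and multiplied. The cost is subadditive, and it is submultiplicative because $\eta\le1$. Moving the part of $\pi$ on $\{\|a\|>\Lambda\}$ into $H$ does not increase the cost, since $e^{\Lambda/\sigma}=1/\eta$. All representations below are explicit and depend measurably on their parameters.

\emph{Step 2: Linear functionals.} We use the duality between polynomial inequalities and moment matching, as in \citet{LNS99}. By Markov's inequality \citep{DL93}, a polynomial $P$ of degree at most $d$ satisfies $|P'(0)|\le2d^2\sup_{[0,1]}|P|$. By the Hahn--Banach theorem there is a signed measure $\varrho$ on $[0,1]$, of total variation at most $2d^2$, with $\int\theta^l\varrho(d\theta)=\Ind\{l=1\}$ for $0\le l\le d$. For $a\in\mathcal B_+$ with $\|a\|=1$ we get
\[
\langle a,u\rangle=\frac1\sigma\int e^{\langle\theta\sigma a,u\rangle}\varrho(d\theta)-\frac1\sigma\sum_{l>d}\frac{\sigma^l\langle a,u\rangle^l}{l!}\int\theta^l\varrho(d\theta).
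\]
The second term is of the form $H[u]$ with $|H|\le2d^2\eta/\sigma$. So the cost is at most $z:=8d^2/\sigma$. By scaling and splitting into positive and negative parts, $\langle a,u\rangle$ has a representation of cost at most $z\|a\|$ for every $a\in\mathcal B$. In particular, $v(s)$ and $v_1(s)$ cost at most $Kz$ for $s\ge0$. Note that $z\ge1$ and $cz^2\le64$.

\emph{Step 3: The effect of branching.} Since $g(0)=1$, the function $v$ is Lipschitz with $v'=-u-v_1$ almost everywhere. For $a\in\mathcal B$, integration by parts gives
\[
\int a\,u\,v^l\,ds=\frac1{l+1}\int v^{l+1}\,da-\int a\,v_1v^l\,ds .
\]
This removes the pointwise values of $u$, which a shot noise could not produce. Expanding \eqref{eq:fu}, we find
\[
\Phi_a(u):=\langle a,f\rangle-\langle a,u\rangle=\sum_{l\ge1}\frac{(-c)^l}{l!}\Big\{\int a\,(1-v_1)v^l\,ds+\frac1{l+1}\int v^{l+1}\,da\Big\}.
\]
By Steps 1 and 2, $\Phi_a$ has a representation of cost at most
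\[
\|a\|(1+Kz)(e^{Kcz}-1)\le K_3\|a\|
\]
for a constant $K_3$. Choose $\Lambda_0$ so that $e^{K_3\Lambda_0}\le3/2$. Since $c\le\sigma\le2\Lambda_0$, we can also ensure $c\int g\le1/2$. For $a\in\mathcal B_+$ with $\|a\|\le\Lambda$, the functional
\begin{equation}\label{eq:half}
e^{\langle a,f\rangle}-e^{\langle a,u\rangle}=e^{\langle a,u\rangle}(e^{\Phi_a(u)}-1)\quad\text{costs at most}\quad\tfrac12e^{\|a\|/\sigma}.
\end{equation}

\emph{Step 4: Removing the negative parts.} Let $a_0=\mu_0\Ind_{[0,1)}$ and $F_0=\Phi_{a_0}$. Suppose that $F_l=\mathcal L\pi_l+H_l[\cdot]$, where by Step 1 we may take $\pi_l$ to be carried by $\{\|a\|\le\Lambda\}$. Define
\[
F_{l+1}(u)=\mathcal L\pi_l^-(f)-\mathcal L\pi_l^-(u).
\]
By \eqref{eq:half}, $F_{l+1}$ has a representation with at most half the cost of that of $F_l$. By construction,
\[
F_l(u)+\mathcal L\pi_l^-(f)=\mathcal L\pi_l^+(u)+H_l[u]+F_{l+1}(u).
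\]
Sum over $l\ge0$, and put $\nu_0=\sum_l\pi_l^-$ and $\nu_1=\sum_l\pi_l^+$. The total cost is at most $2K_3\|a_0\|$, which gives \eqref{eq:nu}. Subtract from the resulting identity its value at $u=0$, where $f=0$. We obtain a signed measure $H$ with $|H|\le K\eta$ and
\begin{equation}\label{eq:id}
\langle a_0,f\rangle+\int(e^{\langle a,f\rangle}-1)\,\nu_0(da)=\langle a_0,u\rangle+\int(e^{\langle a,u\rangle}-1)\,\nu_1(da)+H[u].
\end{equation}

\emph{Step 5: Back to point processes.} Now let $f:\IR\to[-1,0]$ be given. Let $1+u(s)$ be the mean of $\prod(1+f(t))$ over a family with kernel $cg$ and an ancestor at time $s$. Conditioning on the first generation gives $1+u=(1+f)e^{cv}$, so \eqref{eq:fu} holds. This relation commutes with translations. Apply \eqref{eq:id} to $u(\cdot+s)$ and integrate over $s\in[0,S]$. Put $\bar a=\int_0^Sa_0(\cdot-s)\,ds$.

The left side becomes the logarithm of the generating functional, at $f$, of the Cox process with intensity $\bar a+\Xi_0$. The first two terms on the right become that of the Hawkes process with kernel $cg$ and baseline $\bar a+\Xi_1$. Both processes are almost surely finite. The last term becomes $\widetilde H[f]$, where $\widetilde H$ is obtained from the translates of $H$ by replacing each point with an independent family. Hence $|\widetilde H|\le KS\eta$.

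Generating functionals determine finite signed measures. So the first law is the convolution of the second with $\sum_{l\ge0}\widetilde H^{*l}/l!$, and their distance is at most $e^{KS\eta}-1$.

Finally, $\bar a(t)=\mu_0\min(t,1)$ on $[0,S]$. Add to both processes the same independent ancestors at rate $\mu_0(1-t)_+$. In the Hawkes process, the probability that any of them has a child is at most $Kc$. Restricting to $[0,S]$ proves the lemma.
\end{proof}

\subsection{Smoothing the shot noise}
Let $\phi$ be a smooth symmetric probability density supported in $[-1,1]$, and let $\phi_h=h^{-1}\phi(\cdot/h)$.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be carried by $\{a\in\mathcal B_+:\|a\|\le1\}$ and satisfy \eqref{eq:nu} with $\sigma\le1$. Let $\Xi$ be its shot noise, and let $\xi=\Xi*\phi_h$ with $h\le1/2$ and $S\ge2$. Then, for $0\le c\int g\le1/2$,
\begin{gather}
\dTV(P^S_{c,\Xi},P^S_{c,\xi})^2\le K(S\sigma^4+1)h^3,\label{eq:s1}\\
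\IP\Big(\sup_{[0,S]}\xi>2\sigma\log S\Big)\le K/S,\label{eq:s2}\\
\IE\|\xi\|_{H^\beta}^2\le KS\sigma^2\cdot\begin{cases}h^{1-2\beta},&\beta>1/2,\\ \log(1/h),&\beta\le1/2.\end{cases}\label{eq:s3}
\end{gather}
\end{lemma}
\begin{proof}
Put $\varpi(\omega)=(1+\omega^2)^{-1}$. We use the bounds $|\hat a|^2\le\|a\|^2\varpi$ and $\int\|a\|^l\,d\nu\le K\sigma^{\min(l,2)}$ for $l\ge1$.

\emph{Proof of \eqref{eq:s1}.} The Hawkes process is a randomization of its ancestors, so we may take $c=0$. Smooth each shot independently with probability $\theta\in[0,1]$, and let $N^\theta$ be the resulting Cox process on $[0,S]$. Let $\Pi_a$ denote an independent Poisson process with intensity $a$ on $[0,S]$. For a functional $F$ with values in $[0,1]$,
\[
\frac d{d\theta}\IE F(N^\theta)=\int_0^S\!\!\int\IE\big[F(N^\theta+\Pi_{a*\phi_h(\cdot-s)})-F(N^\theta+\Pi_{a(\cdot-s)})\big]\,\nu(da)\,ds .
\]
Let $\nabla_t$ be the increment from adding a point at $t$, and put $F_l(t_1,\dots,t_l)=\IE\nabla_{t_1}\cdots\nabla_{t_l}F(N^\theta)$. Then $|F_l|\le2^l$. Expanding over the subsets of the added points gives $\IE F(N^\theta+\Pi_a)=\sum_{l\ge0}\langle F_l,a^{\otimes l}\rangle/l!$, with inner products on $[0,S]^l$. So the derivative equals $\sum_{l\ge1}\langle F_l,\Theta_l\rangle/l!$, where
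\[
\Theta_l=\int_0^S\!\!\int\big\{(a*\phi_h)(\cdot-s)^{\otimes l}-a(\cdot-s)^{\otimes l}\big\}\,\nu(da)\,ds .
\]
The process $N^\theta$ is the sum of a Poisson process $\Pi$ of rate $\mu_0$ and an independent process. The Fock space isometry \citep{LP11}, applied to $\IE[F(N^\theta)\mid\Pi]$, states that
\[
\sum_{l\ge1}\frac{\mu_0^l}{l!}\|F_l\|_2^2=\operatorname{Var}\IE[F(N^\theta)\mid\Pi]\le1 .
\]
By the Cauchy--Schwarz inequality, $\dTV^2\le\sum_{l\ge1}\|\Theta_l\|_2^2/(l!\,\mu_0^l)$.

Let $\mathcal E(\omega)=|\hat\Ind_{[0,S]}(\omega)|^2\le8/(4S^{-2}+\omega^2)$. Since $|\hat\phi|\le1$ and $|1-\hat\phi(x)|\le K\min(1,x^2)$,
\[
|\hat\Theta_l(\omega_1,\dots,\omega_l)|^2\le Kl\,\sigma^{2\min(l,2)}\,\mathcal E\Big(\sum_r\omega_r\Big)\prod_r\varpi(\omega_r)\,\sum_r\min(1,h|\omega_r|)^4 .
\]
The convolution rule for Cauchy densities gives $\varpi*\varpi\le2\pi\varpi$ and $\mathcal E*\varpi\le KS\varpi$. For $l\ge2$, Plancherel's theorem therefore yields
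\[
\|\Theta_l\|_2^2\le Kl^2\sigma^4S\int\varpi(\omega)^2\min(1,h|\omega|)^4\,d\omega\le Kl^2\sigma^4Sh^3 .
\]
For $l=1$, the bound $\mathcal E\varpi\le8\omega^{-4}$ gives $\|\Theta_1\|_2^2\le Kh^3$. Summing over $l$ proves \eqref{eq:s1}.

\emph{Proof of \eqref{eq:s2}.} For a unit interval $I$ put $a^*(s)=\sup_{t\in I}a(t-s)$. Then $a^*\le\|a\|$ and $\int a^*\le\|a\|$. By Campbell's formula and convexity,
\[
\log\IE\exp\Big(\sup_I\Xi/\sigma\Big)\le\iint(e^{a^*(s)/\sigma}-1)\,ds\,\nu(da)\le\int(e^{\|a\|/\sigma}-1)\,\nu(da)\le K .
\]
Apply Markov's inequality on at most $S+3$ unit intervals that cover $[-1,S+1]$.

\emph{Proof of \eqref{eq:s3}.} Campbell's formula gives $\IE|\hat\Xi|^2\le K\sigma^2(\mathcal E+S)\varpi$. We have $\int\mathcal E=2\pi S$, and $\mathcal E\le8$ for $|\omega|\ge1$. Hence
\[
\IE\|\xi\|_{H^\beta}^2\le KS\sigma^2\Big(1+\int(1+\omega^2)^{\beta-1}|\hat\phi(h\omega)|^2d\omega\Big),
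\]
and \eqref{eq:s3} follows from the rapid decay of $\hat\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mask}]
Let $\epsilon>0$ be small. We choose the parameters as follows.
\begin{itemize}
\item For $\beta>1/2$, take $h=S^{-1/(4\beta+1)}$, $\sigma^2=\epsilon h^{2\beta-1}$, and a fixed integer $d>2(4\beta+1)/(2\beta-1)$. Then $S\sigma^4h^3=\epsilon^2$ and $\sigma^2h^{1-2\beta}=\epsilon$. The quantities $S\eta$, $\Lambda$ and $\sigma\log S$ tend to zero. Put $\kappa_\delta=\epsilon/d^4$.
\item For $\beta\le1/2$, take $h=1/S$, $\sigma=\epsilon/\log S$ and $d=\lceil2\log S/\log\log S\rceil$. Then $\eta\le S^{-2}$, $\Lambda\to2\epsilon$, $\sigma\log S=\epsilon$ and $\sigma^2\log(1/h)\to0$. For large $S$ we have $\sigma^2/d^4\ge3(\log S)^{-6}$.
\end{itemize}
In both cases Lemma~\ref{lem:mimic} applies for small $\epsilon$ and large $S$. Let $\xi_e=\Xi_e*\phi_h$ if this function satisfies the two required bounds, and let $\xi_e=0$ otherwise. Take $2\epsilon\le\delta$. By \eqref{eq:s2}, \eqref{eq:s3} and Markov's inequality, the second case has probability at most $K\epsilon/\delta+o(1)$. Together with Lemma~\ref{lem:mimic} and \eqref{eq:s1}, this gives
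\[
\dTV(P^S_{0,\xi_0},P^S_{c,\xi_1})\le K\epsilon+K\epsilon/\delta+o(1),
\]
uniformly in $c$. Choose $\epsilon$ small and then $S_\delta$ large.
\end{proof}

\subsection{From one block to a network}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Cut $[0,T]$ into $n_0$ blocks of length $S=T/n_0$. Then $\tau\log2\le S\le2\tau\log2$. Put $c=2w$, and let $\delta$ be a small constant. For small $\kappa$ and large $\tau$, Proposition~\ref{prop:mask} applies and provides $\xi_0$ and $\xi_1$.

Let $\psi:\IR\to[0,1]$ be smooth, vanish outside $[k,S-k]$, equal $1$ on $[k+1,S-k-1]$, and have derivatives bounded independently of $S$. By the Leibniz rule and interpolation, $\|\psi\xi_e\|^2_{H^\beta}\le K\delta S$. Replacing $\xi_e$ by $\psi\xi_e$ removes on average at most $K\delta$ ancestors. It therefore changes the law on a block by at most $K\delta$ in total variation.

Let $\bar\xi_e$ be the concatenation of $n_0$ independent copies of $\psi\xi_e$. For $y\le1$, the $k$-th differences of different copies have essentially disjoint supports. Since $|e^{i\omega y}-1|^{2k}\le K|\omega y|^{2\beta}$, we get $\|\Delta_y^k\bar\xi_e\|_2^2\le K\delta Ty^{2\beta}$. For small $\delta$, the driver $(\mu_0+\bar\xi_e)/2$ thus satisfies (A2) and (B1).

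Compare the Cox process with intensity $\mu_0+\bar\xi_0$ and the Hawkes process with kernel $cg$ and baseline $\mu_0+\bar\xi_1$. Each is the superposition of $n_0$ independent parts, where a part consists of the ancestors in one block and their descendants. A part of the Hawkes process has an event after the end of its block only if some event inside the block has a child there. This has probability at most $Kc\int tg(t)\,dt$. So corresponding parts are within $K(\delta+c)\le1/2$ in total variation. Couple them optimally and independently. The two processes then agree with probability at least $2^{-n_0}$.

Finally, assign each event to actor $1$ or $2$ by a fair coin. The Cox process becomes a pair with $C=0$ and the common driver $(\mu_0+\bar\xi_0)/2$. The Hawkes process becomes a pair with all four weights equal to $w$ and the common driver $(\mu_0+\bar\xi_1)/2$. Lemma~\ref{lem:pairs} completes the proof.
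\end{proof}

\end{document}
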